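\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The outdegree threshold of every directed cycle\\ longer than a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grzesik and Volec determined the minimum semidegree that forces a directed cycle of length $\ell\ge4$ in a large oriented graph, and conjectured that almost the same bound on the outdegrees alone is enough. This was known when $3\nmid\ell$, and Grzesik, Jaworska, and Kuc recently proved it for large $\ell$.

We prove the conjecture in full and determine the exact outdegree threshold for every $\ell\ge4$. For short cycles such as $C_6$, $C_9$, and $C_{12}$, even its asymptotic value was open. We also describe the structure of the nearly extremal graphs.
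\end{abstract}

\section{Introduction}

An oriented graph is an orientation of a simple graph. Much of the work on short directed cycles in oriented graphs goes back to the following problem.

\begin{conjecture}[Caccetta--H\"aggkvist~\cite{CH}]\label{conj:CH}
If an $n$-vertex oriented graph $G$ has minimum outdegree $\delta^+(G)\ge n/\ell$, then some directed cycle of $G$ has at most $\ell$ edges.
\end{conjecture}

Kelly, K\"uhn, and Osthus~\cite{KKO} asked for the degree that forces the directed cycle $C_\ell$ of length exactly $\ell\ge4$. Throughout, $k$ is the least integer $k\ge3$ with $k\nmid\ell$. Blow-ups of $C_k$ show that degree $n/k$ is not enough. After partial results in~\cite{KKO,KOP}, Grzesik and Volec~\cite{GV} solved the problem when both the indegrees and the outdegrees are bounded from below. The threshold is then $\frac nk+\frac{k-1}{2k}$, except that it is $\frac{n+1}4$ for $\ell\equiv3\pmod{12}$. They also proposed a version with the one-sided hypothesis of Conjecture~\ref{conj:CH}.

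\begin{conjecture}[Grzesik--Volec~\cite{GV}]\label{conj:GV}
For each $\ell\ge4$ and all large $n$, an $n$-vertex oriented graph with $\delta^+(G)\ge\frac nk+1$ contains $C_\ell$.
\end{conjecture}

Czygrinow, Molla, Nagle, and Oursler~\cite{CMNO} proved that $\delta^+(G)\ge\frac{n+1}3$ forces $C_\ell$ for every $\ell\ge4$ and large $n$, which settles the case $k=3$. Grzesik, Jaworska, and Kuc~\cite{GJK} recently found the exact threshold for $\ell>20k^2$. They remark that their proof could be refined to cover $\ell>180$, and they expect their constructions to be optimal for all lengths. For the remaining lengths the asymptotic threshold was not known. Flag algebra computations in~\cite{GV} give the upper bounds $0.251n$ for $C_6$ and $0.2001n$ for $C_{12}$.

\subsection{Our results}

We prove Conjecture~\ref{conj:GV} and confirm the expectation of~\cite{GJK}. Let
\[
\tau=\begin{cases}
1&\text{if }3\nmid\ell\text{ or }\ell\equiv3\pmod{12},\\
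2&\text{if }\ell\equiv6\pmod{12}\text{ or }\ell\equiv48\pmod{60},\\
3&\text{if }\ell\equiv24\pmod{60},\\
k-1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\ell\ge4$ and let $n$ be large enough. Every $n$-vertex oriented graph with $\delta^+(G)\ge\frac{n+\tau}k$ contains $C_\ell$. Moreover, some $n$-vertex oriented graph with $\delta^+(G)=\lceil\frac{n+\tau}k\rceil-1$ does not.
\end{theorem}

The main step is the following stability result.

\begin{theorem}\label{thm:stab}
Let $\ell\ge6$ be divisible by $3$, and let $G$ be a $C_\ell$-free oriented graph on $n$ vertices with all outdegrees equal to $d\ge\frac nk-o(n)$. Then $d=\frac nk+o(n)$, and the following holds.
\begin{enumerate}[(a)]
\item If $\ell\ne6$ is even, then $V(G)$ has a partition into sets $V_i$, $i\in\Z_k$, of size $d+o(n)$ such that all but $o(n^2)$ edges go from some $V_i$ to $V_{i+1}$.
\item If $\ell=6$, the same is true, except that for some $X\subseteq V_0$ the edges from $V_0\setminus X$ to $X$ are also allowed.
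\item If $\ell$ is odd, then the underlying graph of $G$ differs from a balanced complete bipartite graph in $o(n^2)$ edges.
\end{enumerate}
\end{theorem}

As in~\cite{GJK}, we start from a vertex that can be reached quickly from all the others. For long cycles, the lengths of the closed walks through this vertex determine the structure. For short cycles they do not. There we choose a vertex whose in-ball is at least as large as its out-ball, and find further vertices of large indegree among its descendants. The proof uses no computer calculations.

Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:constr} recalls the constructions. Sections~\ref{sec:kbig}, \ref{sec:odd}, and~\ref{sec:six} prove both theorems for $k\ge5$, for odd $\ell$, and for $\ell\equiv6\pmod{12}$, respectively.

\section{Notation and Preliminaries}\label{sec:prelim}

All graphs are oriented, and all paths, walks, and cycles are directed. A vertex is \emph{joined to} its outneighbors and \emph{misses} the other vertices. By~\cite{CMNO}, for the upper bounds we may assume that $3\mid\ell$, so $k\ge4$ is a prime power. If $k\ge7$, then $(k-1)(k-2)(k-3)/2$ divides $\ell$, and so
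\begin{equation}\label{eq:ell}
\ell\ge(k-1)(k+2).
\end{equation}
By Sylvester's theorem, every multiple of $\gcd(a,b)$ that is at least $(a-1)(b-1)$ is a nonnegative integer combination of $a$ and $b$.

Asymptotic notation refers to a sequence of graphs with $n\to\infty$, and we pass to subsequences freely. In finite graphs, \emph{almost all} means all but $o(n)$, and \emph{linearly many} means $\Omega(n)$.

\subsection{Limit graphs}

Let $1/\nu$ be the limit superior of the largest value of $\delta^+(G)/n$ over $C_\ell$-free graphs on $n$ vertices. Then $\nu\le k$. Take any sequence of $C_\ell$-free graphs with all outdegrees equal to $d$ and $n/d\to\nu$. Call it \emph{stable} if $\nu=k$ and a subsequence has the structure in Theorem~\ref{thm:stab}. To prove that theorem, it is enough to show that every such sequence is stable.

A subsequence converges in the cut distance to a Borel function $K\colon[0,\nu]^2\to[0,1]$, and homomorphism densities converge too (see~\cite{Lov}, and~\cite{GKLPS} for directed graphs). After a change on a null set, $K(x,y)+K(y,x)\le1$. Almost every row of $K$ has integral $1$, and the density of $C_\ell$ in $K$ is zero.

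Define an oriented graph $\Gamma$ on $V=[0,\nu]\times\R/\Z$ as follows. For $x<y$, join $(x,\alpha)$ to $(y,\beta)$ if $\beta-\alpha\in[0,K(x,y))$, and join $(y,\beta)$ to $(x,\alpha)$ if $\beta-\alpha\in[1-K(y,x),1)$. We write $|A|$ for the measure of $A\subseteq V$, and $A\Rightarrow B$ if almost every pair in $A\times B$ is an edge.

We clean $\Gamma$ by a standard density argument (compare~\cite{Pet}). Keep an edge $xy$ only if $y$ is a Lebesgue density point of $N^+(x)$ and $x$ is one of $N^-(y)$. This removes a null set of edges. Then delete the null set of vertices whose outdegree is not $1$ or whose neighborhoods lost positive measure.

Call a measurable set \emph{open} if all its points are its density points. All neighborhoods are now open. If $A$ and $B$ are open, so are $A\cap B$ and $N^+(A)=\{y:|N^-(y)\cap A|>0\}$, and likewise $N^-(A)$. A nonempty open set has positive measure. Hence each inner vertex of a walk can be replaced by any vertex from a set of positive measure. It follows that $\Gamma$ has no closed walk of length $\ell$, and thus none whose length divides $\ell$ or is less than $k$. It also follows that walks can be rerouted around null sets, so we may delete any further null set of vertices.

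Let $N_i^+(x)$ be the set of ends of the walks of length $i$ starting at $x$, and let $B_i^+(x)=N_1^+(x)\cup\dots\cup N_i^+(x)$. Define $N_i^-$ and $B_i^-$ symmetrically. A vertex $v$ is \emph{$i$-balanced} if $|B_i^-(v)|\ge|B_i^+(v)|$. The two sides have the same integral, so such vertices exist. If the inequality is never strict, then almost every vertex is $i$-balanced.

Once $v$ is fixed, we put $N_i=N_i^+(v)$ and $M_i=N_i^-(v)$, and let $\Lambda$ be the set of lengths of closed walks through $v$. The set $\Lambda$ is closed under addition, and $N_i\cap M_j=\emptyset$ unless $i+j\in\Lambda$.

The next lemma adapts two arguments from~\cite{GV}, the first of which goes back to Shen~\cite{Shen}.

\begin{lemma}\label{lem:growth}
Let $x\in V$.
\begin{enumerate}[(a)]
\item We have $\nu-|B^+_{i+1}(x)|\le(1-\frac1k)(\nu-|B^+_i(x)|)$. Hence $\nu-|B_i^+(x)|\le(1-\frac1k)^i\nu$.
\item If every vertex has a walk to $x$ of positive length less than $\ell$, then the walks inside $N^+(x)$ have bounded length and $|B_2^+(x)|\ge2$.
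\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B=B_i^+(x)$ and $\varepsilon>0$. Some vertex of $B$ has outdegree at most $|B|/\nu+\varepsilon$ inside $B$, as otherwise large random samples from $B$ would contradict the definition of $\nu$. So $|B_{i+1}^+(x)|\ge|B|+1-|B|/\nu$. Now use $\nu\le k$.

(b) The end of a walk of length $\ell-2$ inside $N^+(x)$ would lie in $N_i^+(x)$ for all $1\le i<\ell$, giving a closed walk of length $\ell$. So some $y\in N^+(x)$ has no outneighbor in $N^+(x)$.
\end{proof}

Fix $v$. For $h\in N_3$ let $g(h)=|N^-(h)\cap N_2|$, and call $h$ a \emph{hub} if $g(h)>|N_2|-1$. Every vertex of $N_1$ has a walk of length $2$ to every hub. Let $H$ be the set of hubs.

\begin{lemma}\label{lem:hub}
If $|N_2|+|N_3|\le3$ and $g(h)+|H|\le2$ for every hub $h$, then $|N_2|=|N_3|=1$ and $H=N_3$.
\end{lemma}

\begin{proof}
Put $a=|N_2|$, $b=|N_3|$, and $c=|N_3\setminus H|$. Since $a=\int g\le ab-c$, we have $c\le a(b-1)\le a(2-a)\le1$. Therefore
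\[
1\ge(2-|H|)|H|\ge\int_Hg\ge a-(a-1)c\ge1 .
\]
Equality gives $|H|=1$, and $a=1$ or $c=1$. The latter also forces $a=1$. Since $g>0$ on $N_3$, every vertex of $N_3$ is then a hub.
\end{proof}

\begin{lemma}\label{lem:close}
Each of the following conditions implies that the sequence is stable.
\begin{enumerate}[(a)]
\item For some $v$, the sets $N_1,\dots,N_k$ are pairwise disjoint.
\item Every vertex $x$ has $|N_2^+(x)|=1$.
\item The length $\ell$ is odd, $\nu=4$, and $\Gamma$ is bipartite up to a null set of edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (b). If $i\ge2$ and $|N_i|=1$, then $N_{i+1}=N_2^+(x)$ for any $x\in N_{i-1}$. So all $N_i$ have measure $1$ and $N_i\Rightarrow N_{i+1}$. As $\Gamma$ has no cycle shorter than $k$, condition (a) follows.

Assume (a). Then $\nu=k$, all $k$ sets have measure $1$, and $N_1\Rightarrow\dots\Rightarrow N_k$. Since there are no short cycles, almost all edges starting in $N_k$ end in $N_1\cup N_k$. If $N_k$ contains a walk of length $j\ge1$, we may choose its end $y$ with an outneighbor in $N_1$, because only a null set of vertices of $N_k$ can be joined to almost all of $N_k$. Then $y$ lies on closed walks of all lengths $k,\dots,k+j$. Unless $\ell=6$, the number $\ell$ is a combination of $k$ and $k+1$ (use~\eqref{eq:ell} for $k\ge7$), so $N_k$ is independent. If $\ell=6$, then $N_4$ contains no walk of length $2$, and we let $X$ be the set of heads of its edges. So $\Gamma$ has the required structure. Under (c) this is also true, since the edges have total measure $\nu^2/4$.

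Up to null sets, $\Gamma$ has only finitely many partitions of the kind just found: they are determined by the bipartition, or by the classes of vertices with equal outneighborhoods. Rotations of $\R/\Z$ preserve $\Gamma$ up to a null set and move sets continuously in measure, so they fix each part, and also $X$. Thus the partition comes from a partition of $[0,\nu]$. Convergence in the cut distance transfers it to the finite graphs.
\end{proof}

\subsection{Graphs close to a blow-up of $C_k$}\label{sec:near}

When proving Theorem~\ref{thm:main}, we suppose that there are arbitrarily large counterexamples $G$. After deleting edges and adding fewer than $k$ vertices of indegree zero, all outdegrees equal $d$ and $n=kd-\tau$.

Call $G$ \emph{cyclic} if it has a partition as in Theorem~\ref{thm:stab}(a). We assume this for the rest of the subsection. After moving $o(n)$ vertices, every vertex of $V_i$ has at least $d/k-o(n)$ outneighbors in $V_{i+1}$. Any linear bound would do. Almost every $x\in V_i$ is \emph{typical}, meaning that $N^+(x)$ and $N^-(x)$ differ from $V_{i+1}$ and $V_{i-1}$ in $o(n)$ vertices. We may declare boundedly many further vertices atypical.

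In the spirit of the sidewalks of~\cite{GV}, an edge from $V_i$ to $V_j$ has \emph{value} $i+1-j\in\Z_k$. It is \emph{extra} if the value is nonzero. Values are added along paths, and the value of a cycle is its length modulo $k$. Put $t_i=d-|V_{i+1}|$. Then $\sum t_i=\tau$, and
\begin{equation}\label{eq:extra}
\text{a vertex of $V_i$ missing $m$ vertices of $V_{i+1}$ sends $t_i+m$ extra edges.}
\end{equation}

Any vertex of $V_i$ has a path to any typical vertex of $V_j$ of any bounded length that is at least $2$ and congruent to $j-i$. Its inner vertices can be chosen typical and outside any given bounded set. In particular, a cycle that enters a typical vertex along an edge of value $0$ can be lengthened by any fixed multiple of $k$. Linking paths by connections of length at most $k+1$ gives the following.

\begin{lemma}\label{lem:link}
There are no $m$ disjoint paths in $G$ that start at typical vertices, have total value $\ell$, and have $e$ edges altogether, where $e+m(k+1)<\ell+k$.
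\end{lemma}

We call such a family \emph{forbidden}. The next lemma is derived in~\cite[Section~2.2]{GV} from Kneser's theorem.

\begin{lemma}[\cite{GV}]\label{lem:add}
Let $k\ge5$, and let $A_1,\dots,A_m\subseteq\Z_k\setminus\{0\}$ satisfy $\sum|A_j|\ge k-1$. Then $\ell$ is congruent to a sum that uses at most one element of each $A_j$.
\end{lemma}

For short cycles we also need connections of length $1$, and then we build the cycle \emph{greedily}. Suppose that each typical vertex of $V_i$ sends at least $s_i$ edges of a fixed value $a\ne0$. We can extend a path by walking one or more steps to a typical vertex of $V_i$ and taking an edge of value $a$, and we can do so $s_i$ times for each $i$. Indeed, the new tail can be chosen with no extra edge to the typical vertices used so far. The other used vertices of $V_{i+1-a}$ are heads of earlier edges from $V_i$. Only the last connection, back to the typical first vertex, must have length at least $2$.

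The last two lemmas of this section serve for both $k=4$ and $k=5$.

\begin{lemma}\label{lem:three}
If $\ell=12$ or $\ell\equiv9\pmod{12}$, then some extra edge with a typical tail has value other than $3$.
\end{lemma}

\begin{proof}
Suppose not. Here $\tau=k-1$ and $\ell-3(k-1)$ is a nonnegative multiple of $k$. Regard the indices as integers. After an edge of value $3$ leaving $V_i$, we reach $V_j$ in $j-i+2$ steps. So a cyclic sequence of $k-1$ such edges gives a cycle of length $3(k-1)$, which can be lengthened to $C_\ell$. If the indices with $t_i>0$ are consecutive, we find this cycle greedily by visiting them in descending order.

Otherwise, after a rotation, these indices are $\{0,2\}$, or $k=5$ and they are $\{-1,0,2\}$. A typical $x\in V_2$ has at least $t_2$ outneighbors in $V_0$. If none of them has a typical inneighbor in $V_{-1}$, then each typical vertex of $V_{-1}$ sends at least $t_{-1}+t_2$ extra edges. As $t_0+t_{-1}+t_2\ge k-1$, the previous argument applies to $V_0$ and $V_{-1}$.

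So let $z\in N^+(x)\cap V_0$ have a typical inneighbor in $V_{-1}$. By~\eqref{eq:extra}, it sends an extra edge $zy$, of value $b$ say. By Lemma~\ref{lem:link}, neither $b$ nor $b+3$ is congruent to $\ell$. If $k=5$, then also $b\ne1$, since $xzy$ and an edge of value $3$ from $V_0$ would be forbidden. Hence $b=3$. Continue $xzy$ greedily with $k-3$ further edges of value $3$: at most $t_0-1$ from $V_0$, then at most $\max(t_{-1},0)$ from $V_{-1}$, and then at most $t_2-1$ from $V_2$. This again gives a cycle of length $3(k-1)$.
\end{proof}

\begin{lemma}\label{lem:two}
If $\ell\equiv3\pmod{12}$ or $\ell\equiv24,48\pmod{60}$, then in some $V_i$ almost every vertex sends an edge of value $2$.
\end{lemma}

\begin{proof}
Let $r=\ell\bmod k$, so $(k,r,\tau)$ is $(4,3,1)$, $(5,3,2)$, or $(5,4,3)$. Suppose that each $V_i$ contains a set $Q_i$ of linearly many typical vertices that send no edge of value $2$. The extra edges starting in these sets have invertible values. By Lemma~\ref{lem:link}, no $k-1$ of them are disjoint and of equal value, so a bounded set of vertices covers them all. After shrinking the sets $Q_i$, all vertices of $Q_i$ have the same bounded set $Z_i$ of extra outneighbors.

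Put $N=\sum|Z_i|$. Each vertex of $Q_i$ misses $m_i=|Z_i|-t_i$ vertices of $V_{i+1}$, and $\sum m_i=N-\tau$. Consider the values of the $N$ pairs $(Q_i,z)$ with $z\in Z_i$. Pairs of equal value have distinct heads. Call the heads of the pairs of value $1$ \emph{repeaters}. By Lemma~\ref{lem:link}, there are at most $r-1$ repeaters and the value $r$ does not occur. If $(k,r)=(5,3)$, the value $4$ occurs at most once. If $(k,r)=(5,4)$, the value $3$ does not occur, since $N\ge3$ would give a forbidden family with values $3,3,3$ or $1,3$. This leaves two cases.

\smallskip\noindent\textbf{Case $N=k-2$.}
There are $r-1\ge2$ repeaters, the value $4$ occurs if $(k,r)=(5,3)$, and $\sum m_i\le1$. Call a vertex \emph{accessible} if it ends a path of one or two edges of value $0$ whose first vertex can be chosen in linearly many ways.

Let $z\in V_i$ be an accessible repeater, and suppose that $zy$ is an extra edge of value $b$ with $y\notin Z_i$. If $b\le r$, choose edges of value $1$ into $r-b$ repeaters other than $y$. This is possible, as $y$ is not a repeater when $b=1$. If $b=4>r$, choose an edge from the pair of value $4$, whose head is not $y$. If no chosen edge enters $z$, add the access path of $z$, omitting its first edge when a chosen edge enters its middle vertex. Together with $zy$, this is a forbidden family.

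Thus $N^+(z)\subseteq(V_{i+1}\cup Z_i)\setminus\{z\}$, a set of size $d+m_i-1$. So $m_i=1$ and the inclusion is an equality. Since $\sum m_i\le1$, some repeater $z$ is accessible by a single edge. It is joined to all of $V_{i+1}$, and $m_j=0$ for $j\ne i$, so every vertex is accessible. A second repeater $z'$ must then also lie in $V_i$, and both $zz'$ and $z'z$ are edges, a contradiction.

\smallskip\noindent\textbf{Case $r=3$ and $N=\tau$.}
Now each vertex of $Q_i$ is joined to all of $V_{i+1}$, so every path can be prolonged backwards to a typical vertex without changing its value. Let $t_i\ge1$. Starting in $Q_i$, follow edges of value $1$ as long as possible. We stop after at most two steps at a vertex $w_i$, which sends no edge of value $1$, $2$, or $3$. For $k=4$ this contradicts~\eqref{eq:extra}.

For $k=5$, the vertex $w_i$ sends at least $t_i$ edges of value $4$. Two such edges with distinct tails and distinct heads are forbidden. Hence only one $t_i$ is positive, $t_i=|Z_i|=2$, and no other vertex of $V_i$ sends an edge of value $4$. So $Z_i$ consists of two repeaters. One of them is not $w_i$, and it sends two edges of value $1$. One of these ends outside $Z_i$ and forms a forbidden family with edges into the two repeaters.
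\end{proof}

\section{Constructions of $C_\ell$-free graphs with the best possible outdegree}\label{sec:constr}

The constructions are those of~\cite{GV,GJK}. Let $R$ be a multiset of $\tau-1$ numbers from $\{3,\dots,k-1\}$ with no subsum congruent to $\ell$ modulo $k$. Take the blow-up of $C_k$ with $|V_1|=d-\tau+1$ and all other parts of size $d$. For each $a\in R$, pick a new vertex of $V_{1-a}$ and join all of $V_0$ to it. This oriented graph has $kd-\tau+1$ vertices, all of outdegree $d$. Every cycle length is congruent to a subsum of $R$, so there is no $C_\ell$. Adding vertices of indegree zero covers the other values of $n$.

If $\tau=1$, then $R$ is empty. For $\ell\equiv6,9\pmod{12}$ take $\{3\}$ and $\{3,3\}$, respectively. For $k=5$ and $\ell\equiv1,2,3,4\pmod5$ take $\{4,4,4\}$, $\{3,3,3\}$, $\{4\}$, and $\{3,3\}$. For $k\ge7$, let $a=3$ if $k$ is even and $a=(k-1)/2$ otherwise. Write $\ell\equiv ja$ with $0<j<k$, and take $j-1$ copies of $a$ and $k-1-j$ copies of $k-a$.

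\section{Outdegree threshold of $C_\ell$ with $k\ge5$}\label{sec:kbig}

\begin{proof}[Proof of Theorem~\ref{thm:stab} for $k\ge5$]
We verify condition (a) or (b) of Lemma~\ref{lem:close}.

\smallskip\noindent\textbf{Case $k\ge8$.}
This is essentially the argument of~\cite{GJK}. Let $m=\lceil k\ln2\rceil$ and let $v$ be $m$-balanced. By Lemma~\ref{lem:growth}, $B_m^-(v)$ and all the sets $B_m^+(x)$ have measure above $\nu/2$. So every vertex reaches $v$ within $2m$ steps. If two of $N_1,\dots,N_k$ intersect, then $\Lambda$ contains numbers $a<b\le k+2m$ with $b-a<k$. Their greatest common divisor divides $\ell$, so $\ell<(k+2m)^2$. For $k=8,9,11$ the right side is $400,529,729$, whereas $\ell\ge420,840,2520$. For $k\ge13$, Nair's bound~\cite{Nair} gives $\ell\ge\operatorname{lcm}(1,\dots,k-1)\ge2^{k-1}>(3k)^2$. Each case is a contradiction.

\smallskip\noindent\textbf{Case $k=7$.}
Let $v$ be $4$-balanced. Since $(6/7)^4+(6/7)^6<1$, every vertex, including $v$, reaches $v$ within $10$ steps. Since $60\notin\Lambda$, a direct check shows that $\Lambda\cap[1,15]$ is $\{7,14\}$, $\{8\}$, $\{9\}$, or $\{9,13\}$. Hence $N_1,\dots,N_4$ are disjoint, and $|B_4^-(v)|\ge4>(6/7)^4\nu$. So every vertex reaches $v$ within $8$ steps. This excludes the last two options and shows that $N_1,\dots,N_7$ are disjoint.

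\smallskip\noindent\textbf{Case $k=5$.}
Let $v$ be $3$-balanced and put $U=V\setminus B_3^-(v)$. Note that $N_1\subseteq U$. Since $0.8^3+0.8^4<1$, every vertex reaches $v$ within $7$ steps. By Lemma~\ref{lem:growth}(b), $|B_2^+(x)|\ge2$ for $x=v$ and for all $x\in B_3^+(v)$. Hence $|U|\le0.8(\nu-2)\le0.48\nu$. As $0.48+0.8^3<1$, we get $V=M_2\cup\dots\cup M_6$. Thus $5\in\Lambda$, and $\Lambda$ avoids $1,2,3,4,6,7,12$.

It follows that $N_1\subseteq M_4$, so $N_1$ is disjoint from $N_2\cup N_3$. Also $N_2\subseteq M_3\cup M_6$. So $N_2$ contains no walk of length $4$, whose end would lie in $N_3\cap N_6$. Some vertex of $N_2$ therefore has no outneighbor in $N_2$, and
\[
3\le2+|N_2|\le|B_3^+(v)|\le|B_3^-(v)|\le5-|U|.
\]
If $|U|\ge2$ for every $3$-balanced $v$, then equality always holds here. Then almost every vertex is $3$-balanced, and Lemma~\ref{lem:close}(b) applies after deleting the rest.

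So assume $|U|<2$. A vertex $z\in N_2\cap N_3$ would avoid $M_1,\dots,M_5$, giving $B_2^+(z)\subseteq U$, which is impossible. Hence $N_1,N_2,N_3$ are disjoint and $|N_2|+|N_3|\le3$.

A hub $h$ has no outneighbor in $N_1$, and $|U\setminus N_1|<1$. So $h\in M_2\cup M_3\cup M_4$, and in fact $h\in M_2$ because $h\in N_3$. Thus $H$ is disjoint from $N_4\cup N_5$. As there are no cycles shorter than $5$, the sets $N_1$, $N^-(h)\cap N_2$, $H$, and $B_2^+(h)$ are disjoint. Lemma~\ref{lem:hub} now gives $|N_2|=|N_3|=1$ and $H=N_3$.

Let $R=V\setminus B_3^+(v)$. For almost every $h\in N_3$, the set $B_2^+(h)$ fills $R$ up to a null set. So $|R|=2$, $N_4\cup N_5\subseteq R$, and almost no edges go from $R$ to $N_2\cup N_3$. A vertex $z\in N_4\cap N_5$ would be reached from each vertex of $N_1$ in both $3$ and $4$ steps. Then $B_3^+(z)$ would avoid $N_1$, and so lie in $R$ up to a null set. This contradicts $|B_3^+(z)|\ge5(1-0.8^3)>2$. Hence $N_1,\dots,N_5$ are disjoint.
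\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ge5$]
By Theorem~\ref{thm:stab}, the counterexample $G$ is cyclic.

\smallskip\noindent\textbf{Case $\tau=k-1$ and $\ell\ne12$.}
Choose $k-1$ typical vertices, at most $\max(t_i,0)$ of them in $V_i$, with no extra edge between them. By~\eqref{eq:extra}, we can give each an extra edge so that the edges from the same part have distinct heads. For a head $z$, let $A_z$ be the set of values of the chosen edges entering it. Then $\sum|A_z|=k-1$, and Lemma~\ref{lem:add} gives disjoint edges of total value $\ell$. They are forbidden, since $(k-1)(k+2)<\ell+k$ by~\eqref{eq:ell} or, for $k=5$, by $\ell\ge24$.

\smallskip\noindent\textbf{Case $\ell\equiv24,48\pmod{60}$.}
No four extra edges with typical tails are disjoint, so we may assume that all of them end in a bounded set $Z$ of atypical vertices. Place each $z\in Z$ so that it has linearly many outneighbors in the next part and, if possible, also linearly many inneighbors in the previous part.

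By Lemma~\ref{lem:two}, almost every vertex of $V_1$, say, is joined to $Z\cap V_0$. No single vertex of $V_0$ can receive edges from almost all of $V_1$. So two vertices $z,z'\in Z\cap V_0$ have linearly many inneighbors in $V_1$. If $\ell\equiv4\pmod5$, this gives a forbidden family.

Let $\ell\equiv3\pmod5$. Each of $z,z'$ has linearly many outneighbors in some $V_j$ with $j\ne1$, which gives paths of value $3-j$ from $V_1$. The case $j=0$ is forbidden. So is $j=2$, using an edge of value $2$ into the other vertex, and so is $j=4$ for both vertices. Hence $j=3$ for $z$, say. Then $z$ has no typical inneighbor in $V_4$, as this would give a path of value $3$. But $z$ could have been placed in $V_2$, contrary to our choice.

\smallskip\noindent\textbf{Case $\ell=12$.}
Consider the extra edges with typical tails. None has value $2$, and no two disjoint ones have values $1,1$ or $3,4$. After declaring boundedly many vertices atypical, all those of value $1$ have the same head $z^*$, and each value that occurs has unboundedly many tails. If both $3$ and $4$ occur, then the edges of these values all contain one vertex, which we may take to be their common head. This gives $\sum t_i\le3<\tau$. So only one value $a\in\{3,4\}$ occurs besides $1$.

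If $a=4$, we can greedily use three edges of value $4$. After one leaving $V_i$, we reach $V_j$ in $3+\delta$ steps, where $\delta\equiv j-i$ and $|\delta|\le2$. Reversing the cyclic order of the three edges if necessary, the numbers $\delta$ have sum $0$ or $-5$. Some connection has length at least $2$, and we make it the last one. The cycle has length $12$, or it has length $7$ and can be lengthened.

If $a=3$, then an edge of value $1$ exists by Lemma~\ref{lem:three}, say with $z^*\in V_0$. After it we can greedily use two edges of value $3$ that avoid $z^*$, leaving $V_i$ and $V_j$ with $1\le i\le j\le5$. Connections of lengths $i$, $j-i+2$, and $7-j$ complete a copy of $C_{12}$.
\end{proof}

\section{Outdegree threshold of $C_\ell$ with $k=4$ and $\ell$ odd}\label{sec:odd}

We begin with observations that hold whenever $k=4$. Let $v$ be $2$-balanced. Since $(3/4)^2+(3/4)^3<1$, we have $V=M_2\cup\dots\cup M_5$. Put
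\[
U=V\setminus(M_1\cup M_2),\qquad W=V\setminus(M_2\cup M_3)=\{x:N^+(x)\subseteq U\}.
\]
Then $N_1\subseteq U$. By Lemma~\ref{lem:growth}(b) and the choice of $v$,
\[
|U|=1+u,\qquad|B_2^+(v)|=2+s,\qquad\text{where }u,s\ge0\text{ and }u+s\le1 .
\]

\begin{claim}\label{cla:degenerate}
If $u=1$ for every $2$-balanced vertex, then the sequence is stable.
\end{claim}

\begin{proof}
In this case $\nu=4$ and, after deleting a null set, every vertex has $|B_2^+|=|B_2^-|=2$. By Lemma~\ref{lem:close}(b), it is enough to show that every outneighborhood is independent.

Suppose that $N_1$ spans an edge. Let $S$ be the open set of ends of the longest walks inside $N_1$, and let $Z=N^+(S)$. Then $Z$ is $B_2^+(v)\setminus N_1$ up to a null set, and $S\Rightarrow Z$. The open set $N^-(S)\cap N_1$ cannot be completely joined to $N_1$, so some vertex $p$ in it has an outneighbor $z\in Z$. Up to a null set, $B_2^+(p)$ contains $Z$, $N^+(z)$, and the nonempty open set $N^+(p)\cap S$, which avoids the other two. Hence $N^+(z)$ meets $Z$, in a vertex $z'$ say.

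If $\ell=6$, then $z'\in N_2\cap N_3\cap N_4$ gives $B_2^+(z')\subseteq U$. Both sets have measure $2$, so $B_2^+(z')$ meets $N^-(z')\cap S$. This gives a cycle of length at most $3$.

If $\ell\ge9$, note that each $x\in S\subseteq N_1\cap N_2$ again has an edge inside its outneighborhood. Iterating $\ell-5$ times, we reach a vertex of $N_{\ell-5}\cap\dots\cap N_{\ell-2}$. This contradicts $V=M_2\cup\dots\cup M_5$.
\end{proof}

In this section and the next, we may therefore fix $v$ with $u<1$. A vertex of $W$ misses only measure $u$ of $U$, so its outdegree into $N_1$ is at least $1-u>0$. For $c\in N_2$ let $f(c)=|N^-(c)\cap N_1|$, and call $c$ \emph{heavy} if $f(c)>u$. Each vertex of $W$ has a walk of length $2$ to each heavy vertex. Hence
\begin{equation}\label{eq:heavy}
\text{heavy vertices and their outneighbors lie outside }W.
\end{equation}
If $N_1\cap N_2=\emptyset$, then heavy vertices exist, because $\int f=1>u(2-u)\ge u|N_2|$.

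\begin{proof}[Proof of Theorem~\ref{thm:stab} for odd $\ell$]
By Lemma~\ref{lem:growth}(b), each $x\in N_1\cup\{v\}$ has $|B_2^+(x)|\ge2>|U|$, and so lies in $M_2\cup M_3\cup M_4$. Thus $4\in\Lambda$, and hence $5\notin\Lambda$. It follows that $N_1\subseteq M_3$ and $N_1\cap N_2=\emptyset$. By~\eqref{eq:heavy}, the outneighbors of heavy vertices lie in $M_3$. So $6\in\Lambda$, and hence $9\notin\Lambda$.

We next show that $N_4\cap N_5=\emptyset$. Otherwise, let $Z$ be the outneighborhood of a vertex of this set. Then $Z$ avoids $M_3\cup M_4$, so $N^+(Z)\subseteq W$ and $|W|\ge1$. A vertex of $Z\cap W$ would send all its edges into $U\cap W\subseteq U\setminus N_1$, which is too small. So $Z\cap W=\emptyset$.

The set $F$ of heavy vertices lies in $M_4$ and avoids $M_3$ and $W$. Hence $M_3$, $Z$, $W$, and $F$ are disjoint. Let $\Delta=\sup f$. For heavy $c$, the set $M_3$ contains $N^+(c)$ and $N^-(c)\cap N_1$. So $|M_3|\ge1+\Delta$ and $|F|\le1-\Delta$. This gives the contradiction
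\[
1=\int f\le u(1+s)+(\Delta-u)(1-\Delta)\le u(2-u)+\frac{(1-u)^2}4<1 .
\]

Consequently $N_i\cap N_{i+1}=\emptyset$ for all $i\le4$. Also $N_1\cap N_4=\emptyset$, as $N_1\subseteq N_5$. So $L=N_2\cup N_4$ is disjoint from $N_1\cup N_3$. Let $T=N_3\setminus N_1$. The edges from $N_2$ to $N_1$ have measure at most $|N_2|-1$, so those from $N_2$ to $T$ have measure at least $1$. All edges starting in $T$ end in $L$. Therefore $|T||L|\ge1+|T|$, and
\[
\nu\ge1+|T|+|L|\ge2+|T|+\frac1{|T|}\ge4 .
\]
Equality holds throughout, which forces $T\Rightarrow L\setminus N_2$. Each $c\in N_2$ has outdegree at least $f(c)>0$ into $T$. As there are no triangles, almost no edges go from $L\setminus N_2$ to $N_2$. No other edges can lie inside $L$ or inside $N_1\cup N_3$, so Lemma~\ref{lem:close}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for odd $\ell$]
By Theorem~\ref{thm:stab}, the set $T$ of vertices of indegree at most $d/2$ has size $o(n)$. The graph $G-T$ has $n'=n-|T|$ vertices and at least
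\[
dn'-\frac{d|T|}2=\frac{n'^2}4+\frac{n'(\tau+|T|)}4-\frac{d|T|}2\ge\frac{n'^2}4+\frac{n'}4
\]
edges. So for every bipartition, linearly many edges $zy$ of $G-T$ lie inside the parts.

Take the bipartition $(L,R)$ from Theorem~\ref{thm:stab}, adjusted so that every vertex has linearly many outneighbors in the other part. For now, call a vertex typical if it has $d-o(n)$ inneighbors and $d-o(n)$ outneighbors in the other part. An \emph{odd path} starts at a typical vertex and has one or two edges, of which exactly the last lies inside a part. For each edge $zy$ as above and each typical inneighbor $x$ of $z$, either $xz$ or $xzy$ is an odd path.

We first show that $G$ is cyclic, following~\cite[Section~5]{GV}. Take an odd path starting at $x\in L$, say. Extend it along edges between the parts to a path of length $\ell-3$ ending at a typical $w\in R$. Only $O(n)$ edges go from $A=N^+(w)\cap L$ to $D=N^-(x)\cap R$. Almost all pairs between $L$ and $R$ are adjacent and all outdegrees are $d$. So $G$ is cyclic with parts $A$, $R\setminus D$, $L\setminus A$, $D$. From now on we use the terminology of Section~\ref{sec:near} and the bipartition $(V_0\cup V_2,V_1\cup V_3)$.

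\begin{claim}\label{cla:pools}
Each $V_i$ contains linearly many vertices that send no edge of value $2$.
\end{claim}

\begin{proof}
Suppose that almost all vertices of $V_1$ send one. Let $P$ be an odd path from $x$ to $y$. Its value is not $\ell$, so it is $\ell+2$. Put $Q=N^+(y)\cap V_1$ if $y\in V_0$, and $Q=V_1$ otherwise. From $y$ we reach any other typical vertex of $Q$ within four steps. An edge of value $2$ that starts at such a vertex and avoids $P$ would give a cycle of value $\ell$ and length at most $2+4+1+5$, and hence $C_\ell$.

No edge of value $2$ from $Q$ ends at $y$, and only $o(n)$ end at $x$. So $P=xzy$, and $z$ is the only outneighbor in $V_0$ of almost every vertex of $Q$. As $|Q|\ge d/5$, there are boundedly many choices for $z$. As $z$ has linearly many outneighbors in $V_1$, the vertex $y$ must be an atypical vertex of $V_0$. So only $o(n)$ edges of $G-T$ lie inside the parts, a contradiction.
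\end{proof}

If $\ell\equiv3\pmod{12}$, the claim contradicts Lemma~\ref{lem:two}. Let $\ell\equiv9\pmod{12}$. Then no typical vertex sends an edge of value $1$. Since $\tau=3$, the claim and~\eqref{eq:extra} give three disjoint edges of value $3$ with typical tails. An edge of value $2$ with a typical tail would avoid one of them, and the two would be forbidden. This contradicts Lemma~\ref{lem:three}.
\end{proof}

\section{Outdegree threshold of $C_\ell$ with $\ell\equiv6\pmod{12}$}\label{sec:six}

We keep the vertex $v$ with $u<1$ and the sets $U$ and $W$ from Section~\ref{sec:odd}. Now $\Gamma$ has no closed walk of length $6$, so $N_i\cap M_{6-i}=\emptyset$. In particular, each vertex of $N_2\setminus M_3$ sends all its edges into $W$.

\begin{claim}\label{cla:N2W}
$N_2\cap W=\emptyset$.
\end{claim}

\begin{proof}
A vertex of $N_2\cap W$ sends all its edges into $U\cap W$. So it is enough to show that $|U\cap W|\le u$. Suppose that $|U\cap W|=u+\eta$ with $\eta>0$. Choose $A\subseteq N_1\cap W$ of measure $\eta$. Let $E=N_2\cap U\cap W$ and $m=|E\setminus A|$. Each vertex of $A$ has outdegree at least $\eta$ into $E$. Each vertex of $E$ misses only measure $u+\eta-1$ of $U\cap W$. So the edges inside $A\cup E$ have measure at least $\eta^2+m(m+1-u)>(\eta+m)^2/2$, which is impossible in an oriented graph.
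\end{proof}

\begin{claim}\label{cla:N2N3}
$N_2\cap N_3=\emptyset$.
\end{claim}

\begin{proof}
Suppose that $Z=N_2\cap N_3$ is nonempty. Put
\[
Y=N_2\setminus N_3,\qquad S=N_1\cap N_2,\qquad P=N_1\setminus N^-(Z).
\]
Then $N^+(P)\subseteq Y$, $N^+(S)\subseteq Z$, $N^+(Z)\subseteq W$, and $|P|<1$. By Claim~\ref{cla:N2W}, $Z\subseteq M_2$, so $Z\cap U=\emptyset$.

First, $|W|\le2$. This is clear if $W$ avoids $N_1$, as it then avoids $B_2^+(v)$. If $p\in N_1\cap W$, then $p$ has an outneighbor in $S$, so $|Z|\ge1$. In that case $N_2$ contains the disjoint sets $Z$ and $N^+(p)\subseteq U$, and we use Claim~\ref{cla:N2W}.

Next, $|P|\ge1-u$. Otherwise every $y\in W$ starts a walk $ybz$ with $b\in N_1$ and $z\in Z$, so $|N_3^+(y)\cap W|\ge1$. The relation $y'\in N_3^+(y)$ is antisymmetric. As $|W|\le2$, almost every pair in $W$ is related in one direction, and $|N_3^+(y)\cap W|=1$ for almost every $y\in W$. Choose an edge $bz$ as above for which $Q=N^-(b)\cap W$ has positive measure. For almost every $y\in Q$, the set $N_3^+(y)\cap W$ is $N^+(z)$ up to a null set, and $N^+(z)$ avoids $Q$. So almost no pair in $Q$ is related, a contradiction.

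Hence $|Y|\ge1$. The set $P$ avoids $N_2$, so
\begin{equation}\label{eq:PYZ}
2+s\ge|P|+|Y|+|Z|\ge s+1+|Z| .
\end{equation}
In the rest of the proof we ignore null sets.

\smallskip\noindent\textbf{Case $|Z|<1$.}
Then $S=\emptyset$, so $N_1\cap W=\emptyset$ and heavy vertices exist. By~\eqref{eq:heavy}, the set $D=N_3\setminus W\subseteq M_2$ has measure at least $1$. So $N_1,Y,D,W$ partition $V$ into sets of measure $1$. In particular, $P\Rightarrow Y$ and $Z\Rightarrow W$.

As there are no triangles, no edges go from $W$ to $N_1\setminus P$. So every vertex of $W$ sends edges to $P$, and no edges go from $Y$ to $W$. Thus $Y\Rightarrow D\supseteq Z$, and no edges go from $W$ to $Y$. Since $D$ avoids $U$, we get $N^+(W)\subseteq W\cup P$. As $|P|<1$, every vertex of $W$ sends edges to $W$. This gives a closed walk $P\to Y\to Z\to W\to W\to W\to P$ of length $6$.

\smallskip\noindent\textbf{Case $|Z|\ge1$.}
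Equality holds in~\eqref{eq:PYZ}. So $|P|=s=1-u>0$, $|Y|=|Z|=1$, and $N_1=P\cup S$ with $|S|=u>0$. Also $P\Rightarrow Y$ and $S\Rightarrow Z$. The set $C=N^+(Z)\subseteq W$ sends no edges to $S$. Hence $C\Rightarrow A$, where $A=U\setminus S\supseteq P$ has measure $1$.

Let $J=Y\setminus S$, a set of measure $s$. The set $N^+(J)\subseteq N_3$ avoids $Y$, and it avoids $P$ and $C$ because $C\Rightarrow P\Rightarrow J$. The outneighborhood of a vertex of $J\cap A$ would also avoid $Z$, leaving room of measure at most $1-s$. So $J$ avoids $U$, and $A,C,Y,Z$ partition $V$. Then $N^+(J)\subseteq A\cup Z$ avoids $M_1$. Thus $J$ avoids $M_2$, and it avoids $M_1$ as $J\subseteq N_2$. So $J\subseteq U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab} for $\ell\equiv6\pmod{12}$]
By Claim~\ref{cla:N2N3}, also $N_1\cap N_2=\emptyset$. So $N_1$ avoids $W$, which gives $N_1\subseteq M_3$. Hence $N_1,N_2,N_3$ are disjoint. A hub $h$ has no outneighbor in $N_1$, so $h\notin W$ and $h\in M_2$. Thus $H$ avoids $N_4$, and the sets $N_1$, $N^-(h)\cap N_2$, $H$, and $N^+(h)$ are disjoint. By Lemma~\ref{lem:hub}, $H=N_3$ and $N_2\Rightarrow N_3$. So $N_1,\dots,N_4$ are disjoint, and Lemma~\ref{lem:close}(a) applies.
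\end{proof}

It remains to prove Theorem~\ref{thm:main} in this case, where $\tau=2$. We need a variant of the setting of Section~\ref{sec:near}. Take the partition from Theorem~\ref{thm:stab}, and call $G$ \emph{dense} if $V_0$ spans $\Omega(n^2)$ edges. Choose sets $X_i\subseteq V_i$ such that each vertex of $X_i$ is joined to almost all of $V_{i+1}$ and receives edges from almost all of $X_{i-1}$. We take $X_i$ to be almost all of $V_i$, except that in the dense case $X_0$ is almost all of $X$. The members of these sets are now the typical vertices.

Let $\theta=o(n)$ be much larger than the error terms so far. Each $6$-cycle found below enters some $X_i$ from a vertex with at least $\theta$ outneighbors in $X_i$, so it can be lengthened to $C_\ell$.

A vertex with an inneighbor in $X_i$ has no outneighbor in $X_i$, as this gives a $6$-cycle. Consider the vertices with an inneighbor in $X_i$ and at least $\theta$ outneighbors in $X_{i-1}$. Two of them with distinct inneighbors in $X_i$ give a $6$-cycle. So after removing at most one vertex from each $X_i$, there is at most one such vertex, which we call $z_i$. Increasing $\theta$, we may assume that each $z_i$ that exists has linearly many outneighbors in $X_{i-1}$.

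Put $q_i=1$ if almost all of $X_i$ is joined to $z_i$, and $q_i=0$ otherwise. A path $z_{i+1}xz_i$ with $x\in X_i$ extends to a $6$-cycle. Therefore
\begin{equation}\label{eq:q}
\text{if $q_i=1$, then $z_{i+1}$ does not exist and $q_{i+1}=0$.}
\end{equation}

Move $o(n)$ vertices so that each vertex of $V_i$ has at least $\theta$ outneighbors in $X_{i+1}$ and, if it has a typical inneighbor, fewer than $\theta$ in $X_{i+2}$. Define values and the numbers $t_i$ as before. Then~\eqref{eq:extra} holds, and
\begin{equation}\label{eq:P}
\text{no path with at most four edges starting at a typical vertex has value $2$.}
\end{equation}
Call an edge from $X_i$ \emph{slow} if its head has fewer than $\theta$ outneighbors in each of $X_{i+2}$ and $X_{i+3}$. Such an edge has value $1$. Every extra edge from $X_i$ is slow or ends at $z_i$. If $i\in\{0,3\}$ or $G$ is not dense, then by~\eqref{eq:P} the head of a slow edge is joined to almost all of $V_{i+1}$.

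We may assume that only $o(n)$ vertices of $X_1\cup X_2\cup X_3$ send slow edges. Indeed, if $G$ is not dense and linearly many vertices of some part send slow edges, rotate the indices to make it $V_0$. In that case, and in the dense case, linearly many $a\in V_0$ receive edges from almost all of $V_3$ and send an edge to some $a'\in V_0$ that is joined to almost all of $V_1$. Statement~\eqref{eq:P} also holds for paths starting at $a$. A slow edge $xz$ now yields a path of value $2$. This path is $aa'xz$ if $x\in X_1\cap N^+(a')$, it is $aa'wxz$ for a suitable $w$ if $x\in X_2$, and it is $xzaa'$ for a suitable $a$ if $x\in X_3$.

Finally, place $z_0$ in $V_2$ and $z_1$ in $V_3$ if they exist. This respects the placement rule and does not change which edges are slow. For $i\ne0$, linearly many vertices of $X_i$ send exactly $q_i$ extra edges, and so miss
\[
m_i=q_i-t_i\ge0
\]
vertices of $V_{i+1}$. Linearly many vertices of $X_0$ send at least $t_0-q_0$ slow edges.

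\begin{claim}\label{cla:alternate}
There is no $j\in\{0,1\}$ with $t_j=t_{j+2}=q_j=q_{j+2}=1$ and $t_{j+1}=t_{j+3}=0$.
\end{claim}

\begin{proof}
Suppose there is. By~\eqref{eq:q}, a typical vertex of $V_{j+1}\cup V_{j+3}$ that sends no slow edge is joined to the whole next part. Let $x\in X_{j+1}$ be such a vertex. The vertex $z_j\in V_{j+2}$ sends an extra edge $z_jy$. It has typical inneighbors in both $V_j$ and $V_{j+1}$, so this edge has value $1$ by~\eqref{eq:P}. The paths $xz_jyw$ and $xyw$ show that an extra edge $yw$ has value $3$.

An outneighbor $x'\in X_{j+3}$ of $y$ sends no slow edge, because of the path $xz_jyx'$. So $x'$ is joined to $w$. The paths $x'ww'$ and $xyww'$ show that an extra edge $ww'$ has value $1$. An outneighbor $x''\in X_{j+1}$ of $w'$ likewise sends no slow edge, so it is joined to $z_j$. Now $z_jyx'ww'x''$ is a $6$-cycle.
\end{proof}

If $t_0\le0$, then $t_1+t_2+t_3\ge2$ and~\eqref{eq:q} lead to the situation of the claim with $j=1$. So $t_0\ge1$.

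\begin{claim}\label{cla:q1}
If $q_1=1$, then $t_2\le-1$.
\end{claim}

\begin{proof}
Otherwise, by~\eqref{eq:q}, we have $t_2=q_2=q_0=0$. So some $x_2\in X_2$ is joined to all of $V_3$, and linearly many $x_0\in X_0$ send at least $t_0$ slow edges. By~\eqref{eq:P}, $z_1$ sends no edge of value $2$ or $3$.

Suppose that $z_1w$ has value $1$. Then $w$ sends no edge of value $1$ or $2$. It has fewer than $\theta$ outneighbors in $X_1$, since $z_2$ does not exist. So $w$ is joined to almost all of $V_0$, and $x_2z_1wx_0$ followed by a slow edge contradicts~\eqref{eq:P}.

Hence $z_1$ sends no extra edge, and misses $-t_3=t_0+t_1-2<t_0$ vertices of $V_0$. So it is joined to the head $z$ of a slow edge $x_0z$. Let $zy$ be an extra edge and let $x_1\in X_1$ be joined to $z_1$. One of the paths $x_0zy$, $x_2z_1zy$, and $x_1z_1zy$ has value $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\ell\equiv6\pmod{12}$]
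By Claim~\ref{cla:q1}, $q_1+t_2\le q_2$. Using~\eqref{eq:q} and $\sum t_i=2$, we get
\begin{equation}\label{eq:m}
m_1+m_3=t_0-2+(q_1+t_2)+q_3\le t_0-1 .
\end{equation}
Call the head of a slow edge from $X_0$ \emph{active} if it has an inneighbor in $X_3$.

Suppose that there is no active vertex. Then $m_3\ge t_0-q_0$. By~\eqref{eq:m} and~\eqref{eq:q}, $q_0=1$, $q_1=q_3=0$, $t_2=q_2=1$, and $m_1=t_1=0$. As in Claim~\ref{cla:alternate}, the vertex $z_0$ sends an edge $z_0y$ of value $1$. A slow edge $x_0z$ from $X_0$ would give a path $x_0zx_1z_0y$ of value $2$. So $t_0=1$ and $t_3=0$, contrary to Claim~\ref{cla:alternate}.

Now let $z$ be any active vertex, with inneighbors $x_0\in X_0$ and $x_3\in X_3$. Its extra edges, of which there are at least $t_0$, all have value $3$. Choose $x_1\in N^+(z)\cap X_1$ missing only $m_1$ vertices of $V_2$. Then $z$ and $x_1$ have at least $t_0-m_1\ge1$ common outneighbors $y\in V_2$, which we call \emph{exits} of $z$.

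An exit $y$ sends no extra edge $yy'$, as one of $x_0zx_1yy'$, $x_1yy'$, and $x_3zyy'$ would have value $2$. Hence $t_2\le0$, and $y$ is joined to almost all of $V_3$. A path $x_3zyx_3'z_3$ with $x_3'\in X_3$ extends to a $6$-cycle, so almost no vertex of $X_3$ is joined to $z_3$. Thus $q_3=0$, and $q_1+t_2\le0$ by Claim~\ref{cla:q1}. Now~\eqref{eq:m} improves to $m_1+m_3\le t_0-2$. So every active vertex has two exits, and almost every vertex of $X_3$ misses at most $t_0-2$ vertices of $V_0$.

Fix $x_0\in X_0$. Suppose first that it is joined to $z_0$. It still sends at least $t_0-1$ slow edges. So some $x_3\in N^+(z_0)\cap X_3$ is joined to an active vertex $z$, which has an exit $y\ne z_0$. Then $x_0z_0x_3zyx_3'$ is a $6$-cycle for a suitable $x_3'\in X_3$.

Otherwise $x_0$ sends at least $t_0$ slow edges, and almost every $x\in X_3$ is joined to two active vertices. For each such $x$, fix two of them and two exits of each. For all but $o(n^2)$ pairs $x,x'$, the exits fixed for either vertex are joined to the other one. Choosing $z\ne z'$ and then $y\ne y'$ gives a $6$-cycle $xzyx'z'y'$. This final contradiction completes the proof.
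\end{proof}

\section{Concluding remarks}

Comparing Theorem~\ref{thm:main} with~\cite{GV}, the outdegree and semidegree thresholds of $C_\ell$ agree for all large $n$ exactly when $3\nmid\ell$, $\ell\equiv3,6\pmod{12}$, or $\ell\equiv48\pmod{60}$. Our use of limits gives no explicit bound on how large $n$ must be, and it would be interesting to know whether $n\ge C\ell$ suffices for a constant $C$ depending only on $k$.

The only length not covered by Theorem~\ref{thm:main} is $\ell=3$, the triangle case of Conjecture~\ref{conj:CH}. Our method does not reach it. The proof of Lemma~\ref{lem:growth}(b) turns a long walk inside an outneighborhood into a closed walk of length $\ell$, and this needs every vertex to reach a given one in fewer than $\ell$ steps.

\end{document}
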